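\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Uniform boundedness of critical orbit relations for integral polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\geq 2$, $D\geq 1$ and a finite set $S$ of primes. We show that the polynomials of degree $d$, defined over number fields of degree at most $D$ and with potentially good reduction outside $S$, realize only finitely many patterns of relations among their critical orbits. The orbits are allowed to be infinite. It follows that these polynomials have only finitely many profinite iterated monodromy groups, and that on a subvariety of moduli space of any dimension, those satisfying a new critical relation are not Zariski dense. The main step is a bound, uniform in the polynomial, on the time at which two infinite orbits can first meet. We prove it by applying the Thue--Siegel method to two unrelated polynomials at once. As an example, we determine all critical relations of the polynomials $z^3+Az+B$ with $A,B\in\ZZ$.
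\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)\in\CC[z]$ have degree $d\geq 2$, and list its finite critical points $c_1,\dots,c_{d-1}$ with multiplicity. A \emph{critical relation} is an equality
\begin{equation}\label{eq:relation}
f^m(c_i)=f^n(c_j),
\end{equation}
and its \emph{length} is $\max\{m,n\}$. We call the set of all $(i,m,j,n)$ for which \eqref{eq:relation} holds the \emph{portrait} of $f$. The loci cut out by critical relations are the basic examples of special subvarieties of the moduli space $\cP_d$ of polynomials, in the sense of Baker and DeMarco \cite{bd}. They play the part that modular curves play in a product of $j$-lines. With Mazur's theorem on rational isogenies in mind, one would like to know whether only finitely many portraits occur over number fields of bounded degree.

For $d=2$ there is a single critical orbit, and a non-trivial relation makes it finite. Post-critically finite polynomials are well understood from this point of view. Ingram \cite{ingram} showed that they form a set of bounded height in $\cP_d$, so that only finitely many have bounded algebraic degree, and this was extended to rational maps outside the flexible Latt\`es families in \cite{bijl, ingram:crit}. For $d\geq 3$, though, the special subvarieties of positive dimension are not sets of bounded height, and they may contain infinitely many integral points. For example,
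\[f(z)=z^3-3\alpha^2z+2\alpha^3+2\alpha\]
satisfies $f^2(\alpha)=f(-\alpha)$ for every $\alpha\in\ZZ$. What one can hope to bound is the length of the relations.

We obtain such a bound for the $S$-integral points of $\cP_d$. Let $\ell(f)$ be the least $N$ such that every critical relation of $f$ follows from those of length at most $N$, by chaining equalities and applying $f$ to both sides. For given $d$ and $N$, there are only finitely many portraits with $\ell(f)\leq N$. A polynomial has \emph{potentially good reduction} at a finite place if, over an algebraic closure of the completion, it is affine-conjugate to a monic polynomial with integral coefficients. For a finite set $S$ of rational primes, let $\cP_d(D,S)$ be the set of conjugacy classes having a representative over a number field of degree at most $D$, with potentially good reduction at every finite place not above $S$. This set contains all monic polynomials of degree $d$ in $\ZZ[z]$, and so it is Zariski dense in $\cP_d$.

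\begin{theorem}\label{th:main}
For all $d\geq 2$, $D\geq 1$ and $s\geq 0$ there is an integer $N=N(d,D,s)$ with the following property. If $\#S\leq s$, then
\[\ell(f)\leq N\]
for all but finitely many $f\in\cP_d(D,S)$. In particular, the polynomials in $\cP_d(D,S)$ have only finitely many portraits.
\end{theorem}

The first consequence is a specialization theorem in which the base may have any dimension. Let $\cP_d^{\mathrm{cm}}$ be the affine space of monic, centred polynomials (those with no $z^{d-1}$ term) together with an ordering of their critical points.

\begin{corollary}\label{cor:spec}
Let $X\subseteq\cP_d^{\mathrm{cm}}$ be an irreducible subvariety over $\Qbar$. The points of $X$ lying over $\cP_d(D,S)$, and satisfying some critical relation which does not hold identically on $X$, are not Zariski dense in $X$.
\end{corollary}

The second concerns the Galois group over $\CC(t)$ of the field generated by the roots of all of the polynomials $f^n(z)-t$. This \emph{profinite iterated monodromy group} is a closed subgroup of the automorphism group of the rooted $d$-ary tree, defined up to conjugacy. It is sensitive to collisions of infinite critical orbits, as Pink \cite{pink} showed for quadratic rational maps.

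\begin{corollary}\label{cor:img}
Up to conjugacy, the complex polynomials representing classes in $\cP_d(D,S)$ have only finitely many profinite iterated monodromy groups. In particular, this is true of the monic polynomials of degree $d$ in $\ZZ[z]$.
\end{corollary}

Two parts of Theorem~\ref{th:main} are already known. Benedetto \cite{benedetto} bounded the size of a finite orbit in terms of $d$, $D$ and $s$. Looper's lower bound for the canonical height \cite{looper} bounds the difference $m-n$ in a relation between infinite critical orbits. What remains is an equation
\[f^n(x)=f^n(y)\]
between wandering points. Taking canonical heights gives only $\hhat_f(x)=\hhat_f(y)$, which says nothing about $n$. This is the case singled out by DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{dgknty} as the difficult one in their bounded height conjecture. They treat certain one-parameter families by exploiting $p$-adic escape at a fixed prime. Bell, Matsuzawa and Satriano \cite{bms} bound the first meeting time for a single rational map over a single number field, with a constant depending on the map.

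Our main Diophantine result is uniform in $f$, and makes no assumption on its reduction. We write $h(f)$ for the height of the tuple of coefficients of $f$, and $\lhat_{f,v}$ for the local canonical height.

\begin{theorem}\label{th:collision}
There is a constant $c=c(d)$ with the following property. Let $D\geq1$, let $0<\epsilon\leq 1$, and let $p$ be a place of $\QQ$, possibly archimedean. Then there are only finitely many triples $(f,x,y)$, with $f$ monic and centred of degree $d$, which are defined over some number field $K$ of degree at most $D$ and satisfy both of the following.
\begin{enumerate}
\item There is an $n$ with $f^n(x)=f^n(y)$, and the least such $n$ exceeds $c\log(2D/\epsilon)$.
\item For some place $v\mid p$ of $K$, we have $\lhat_{f,v}(x)\geq\epsilon\big(1+h(f)+\hhat_f(x)\big)$.
\end{enumerate}
\end{theorem}

For integral points of polynomials, this makes the cancellation theorem of \cite{bms} uniform.

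\begin{corollary}\label{cor:cancel}
There is an integer $N'=N'(d,D,S)$ with the following property. Let $[K:\QQ]\leq D$, let $f\in K[z]$ be monic of degree $d$ with $S$-integral coefficients, and let $x,y\in K$ be $S$-integral. If $f^n(x)=f^n(y)$ for some $n$, then $f^{N'}(x)=f^{N'}(y)$.
\end{corollary}

It also gives, for integral parameters, the finiteness predicted by the conjecture of \cite{dgknty}.

\begin{corollary}\label{cor:family}
Let $f\in\Qbar[t][z]$ be monic of degree $d$ in $z$. Let $a,b\in\Qbar[t]$ have positive canonical height over $\Qbar(t)$, and suppose that $f^m(a)\neq f^n(b)$ for all $m,n\geq 0$. Then there are only finitely many $S$-integers $t$ of degree at most $D$ for which the $f_t$-orbits of $a(t)$ and $b(t)$ intersect.
\end{corollary}

The idea behind Theorem~\ref{th:collision} is as follows. Going back $k$ steps from a late collision, we find a point on the curve $f^k(X)=f^k(Y)$ whose height is much larger than that of the curve. The curve varies with $f$, so Siegel's theorem does not apply. Its points at infinity, on the other hand, do not vary at all: they are given by the $d^k$-th roots of unity. Two late collisions, for two unrelated polynomials, therefore approximate points defined over the same cyclotomic field, and this is enough to play one against the other.

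Several of the ingredients are borrowed. Roots of unity are attached to collisions in \cite{dgknty} by way of B\"ottcher coordinates, and curves are pulled back to increase their number of points at infinity in \cite{bgkt}. The comparison of two approximations is the Thue--Siegel principle (see \cite{bombieri}), and allowing data of relatively small height to vary is in the spirit of Vojta's moving targets \cite{vojta}. Thue's method was applied to the multiplicative analogue of the collision problem by Amoroso, Masser and Zannier \cite{amz}.

We should be clear about what is not proved. The constants $N$ and $c$ are effectively computable, but the finite exceptional sets are not, and so neither is $N'$. We do not obtain bounded height for collision parameters of unbounded degree. Nor have we been able to remove $S$ from Theorem~\ref{th:main}, so the question in the first paragraph is answered only for $S$-integral points. For recent uniform results on finite orbits in one-parameter families, with no hypothesis on reduction, see \cite{jx, zhang}.

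We close this introduction with two examples on the size of the bounds. First, let $f(z)=z^d$, let $x\geq 3$ be an integer, and let $y=\zeta x$ for a primitive $d^n$-th root of unity $\zeta$. These infinitely many triples have degree at most $d^n$, satisfy condition (2) with $p=\infty$ and $\epsilon=1/2$, and first meet at time $n$. The logarithmic dependence on $D$ in Theorem~\ref{th:collision} is therefore best possible.

Second, fix $n\geq 1$ and set $x_i=2i+1$ and $y_i=2i+2$ for $0\leq i<n$. For $w\in\ZZ$, let $Q_w$ be the polynomial of degree at most $2n+1$ whose derivative vanishes at $x_0$ and $y_0$, and which maps
\[x_0\mapsto\cdots\mapsto x_{n-1}\mapsto w,\qquad y_0\mapsto\cdots\mapsto y_{n-1}\mapsto w.\]
Its coefficients lie in $\ZZ[1/(2n)!]$ and grow at most linearly with $w$. For large $w$, the point $w$ escapes to infinity under
\[f_w(z)=z(z-x_0)(z-y_0)\prod_{i=0}^{n-1}(z-x_i)(z-y_i)+Q_w(z).\]
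Thus in degree $2n+3$, with $D=1$ and a fixed $S$, there are infinitely many conjugacy classes with two infinite critical orbits that first meet at time $n$.

\section{Preliminaries and lemmas}

Fix $d\geq 2$. For a place $v$ of a number field $K$, we let $|\cdot|_v$ extend a standard absolute value of $\QQ$, and we set $n_v=[K_v:\QQ_v]/[K:\QQ]$. For a polynomial or tuple $F$ over $K$, let $\|F\|_v$ be the largest absolute value of a coefficient, and let
\[h(F)=\sum_v n_v\log^+\|F\|_v.\]
We use the elementary properties of heights in \cite[Chapter~1]{bg} freely.

Throughout this section,
\[f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0\]
is monic and centred, and $H(f)=1+h(f)$. Recall that
\[\lhat_{f,v}(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|_v,\qquad \hhat_f(z)=\sum_vn_v\lhat_{f,v}(z).\]
We write $\gamma_1,\gamma_2,\dots$ for positive constants depending only on $d$. The usual telescoping argument gives
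\begin{gather}
|\hhat_f(z)-h(z)|\leq\gamma_1H(f),\label{eq:global}\\
\lhat_{f,v}(z)\leq\log^+|z|_v+\log\|f\|_v+\log(d+1).\label{eq:local}
\end{gather}

Our first lemma follows from the theorems of Benedetto \cite{benedetto} and Looper \cite{looper}. We include a short proof, which uses the pigeonhole argument of \cite{ingram:lower, looper}.

\begin{lemma}\label{lem:lang}
There are $n_0$ and $\kappa>0$, depending only on $d$, $D$ and $s$, with the following property. Let $[K:\QQ]\leq D$, and let $f\in K[z]$ have $S$-integral coefficients, where $\#S\leq s$. Then every $x\in K$ either has an orbit with at most $n_0$ elements, or satisfies $\hhat_f(x)\geq\kappa H(f)$.
\end{lemma}

\begin{proof}
Set $\rho_v=\max_i\{1,|a_i|_v^{1/(d-i)}\}$, so that $\sum_v n_v\log\rho_v\geq h(f)/d$. If $|z|_v>4\rho_v$, then $\frac12|z|_v^d\leq|f(z)|_v\leq2|z|_v^d$, and hence
\begin{equation}\label{eq:escape}
|f(z)|_v\geq|z|_v\qquad\text{and}\qquad\lhat_{f,v}(z)\geq\log|z|_v-\log 2.
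\end{equation}

We claim that the set of $z$ with $|f^2(z)|_v\leq4\rho_v$ is covered by $d^2$ disks of radius $\gamma_2\rho_v^{-1/(d-1)}$. This is clear from \eqref{eq:escape} if $\rho_v\leq8$, so suppose that $\rho_v>8$. For $|w|_v\leq4\rho_v$, let $\beta_1,\dots,\beta_d$ be the roots of $f-w$. Comparing coefficients shows that $\max|\beta_i|_v\geq\rho_v/\gamma_3$. Since $f$ is centred, $dz=\sum(z-\beta_i)$ for every $z$, and so
\[\max|\beta_i|_v\leq(d^2+1)\max|z-\beta_i|_v.\]
Removing the largest factor from $f(z)-w=\prod(z-\beta_i)$, we find that
\[\min|z-\beta_i|_v\leq\gamma_4\big(|f(z)-w|_v/\rho_v\big)^{1/(d-1)}.\]
Now let $|f^2(z)|_v\leq4\rho_v$. The last inequality, with $w=0$ and with $f(z)$ in place of $z$, shows that $f(z)$ is within $4\gamma_4$ of a root of $f$. Applying it again, with $w$ equal to that root, proves the claim.

Let $T$ consist of the places of $K$ above $S\cup\{\infty\}$, and let $m=(d^2+1)^{D(s+1)}$. Suppose that the points $x_i=f^i(x)$ are distinct for $0\leq i\leq m$. For each $v\in T$, label the index $i$ by $\infty$ if $|x_{i+2}|_v>4\rho_v$, and otherwise by one of the disks containing $x_i$. Some pair $i<j$ has the same label at every $v\in T$. For such $v$ we have
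\[\log|x_i-x_j|_v+\frac{\log\rho_v}{d-1}\leq2\lhat_{f,v}(x_{j+2})+\gamma_5.\]
Indeed, this is immediate if the label is a disk. If the label is $\infty$, then $|x_i|_v$, $|x_j|_v$ and $\rho_v$ are all at most $|x_{j+2}|_v$, and \eqref{eq:escape} applies. For $v\notin T$ we have $\rho_v=1$ and $\lhat_{f,v}=\log^+|\cdot|_v$, so the same inequality holds without $\gamma_5$. The product formula gives
\[\frac{h(f)}{d(d-1)}\leq2d^{m+2}\hhat_f(x)+(s+1)\gamma_5.\]
This proves the lemma when $h(f)$ exceeds a constant depending on $d$ and $s$. By Northcott's theorem only finitely many $f$ remain, and each has only finitely many points of degree at most $D$ and canonical height at most $1$. We adjust $n_0$ and $\kappa$ to account for these.
\end{proof}

We next record a form of Eisenstein's theorem. Say that a power series $\sum w_jt^j$ over $K$ is \emph{bounded by} a family $A=(A_v)$ of real numbers $A_v\geq 1$ if $|w_j|_v\leq A_v^j$ for all $j$ and $v$, and write $h(A)=\sum_v n_v\log A_v$.

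\begin{lemma}\label{lem:eisenstein}
Let $Q\in K[t,w]$ satisfy $Q(0,0)=0$ and $\delta=\frac{\partial Q}{\partial w}(0,0)\neq0$. Then the unique $w(t)\in tK[[t]]$ with $Q(t,w(t))=0$ is bounded by a family $A$ with $h(A)\leq4h(Q)+\gamma_6$.
\end{lemma}

\begin{proof}
Divide by $\delta$ to write the equation as $w=\sum q_{ab}t^aw^b$, where the sum is over $(a,b)\neq(0,0),(0,1)$. By induction, $w_j$ is a universal polynomial in the $q_{ab}$, of degree at most $2j-1$ and with non-negative integer coefficients. Setting every $q_{ab}$ equal to $1$ gives the solution of
\[w=\frac{1}{(1-t)(1-w)}-1-w,\]
which converges near $0$. So the sum of the coefficients of the $j$-th universal polynomial is at most $\Gamma^j$, for an absolute constant $\Gamma\geq1$. We may take $A_v=\|Q/\delta\|_v^2$ at the finite places, and $\Gamma$ times this at the others.
\end{proof}

For the rest of this section we fix $D\geq 1$, a real number $0<\epsilon\leq1$, and an absolute value $|\cdot|$ on $\Qbar$ extending a standard one on $\QQ$. Set
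\[\tau=\lceil20D^2/\epsilon\rceil,\]
let $k$ be the least integer with $2^{k-1}\geq2D^2\tau^2$, and let $q=d^k$. Note that $D$, $\tau$ and $1/\epsilon$ are all at most $q$. The notation $U\ll V$, or $U=O(V)$, will mean that $|U|\leq q^{\gamma}V$ for some $\gamma$ depending only on $d$. Finally, let $C$ be a sufficiently large power of $q$, with exponent depending only on $d$. None of the implied constants will depend on $C$.

A \emph{high collision} is a triple $(f,x,y)$, defined over a number field of degree at most $D$, such that
\[f^k(x)=f^k(y),\qquad f^{k-1}(x)\neq f^{k-1}(y),\]
and
\[h(x)\geq CH(f),\qquad\log|x|\geq\epsilon h(x).\]
Since $\hhat_f(x)=\hhat_f(y)$, it follows from \eqref{eq:global} that
\begin{equation}\label{eq:xy}
\tfrac12h(x)\leq h(y)\leq2h(x).
\end{equation}
Write $g=f^k$, so that $h(g)\ll H(f)$. The roots of $g'$ have height $O(H(f))$, and so $g'(y)\neq0$. There is consequently a unique series
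\[y(t)=y+w(t),\qquad w(t)\in t\Qbar[[t]],\]
with $g(y(t))=g(x+t)$. By Lemma~\ref{lem:eisenstein}, $w(t)$ is defined over the field of the triple and is bounded by a family $A'$ with $h(A')\ll h(x)$.

The next lemma places $(x,y)$ on a branch at infinity of the curve $g(Y)=g(X)$. We write $\QQ(f)$ for the field generated by the coefficients of $f$.

\begin{lemma}\label{lem:branch}
Let $(f,x,y)$ be a high collision. There are a $q$-th root of unity $\zeta$, a series $\eta(u)=\zeta+\cdots$ over $\QQ(f,\zeta)$, and a polynomial $W\in\Qbar[X,Y]$ with the following properties.
\begin{enumerate}
\item The series $\eta$ is bounded by a family $A$ with $h(A)\ll H(f)$, and $g(\eta(u)/u)=g(1/u)$.
\item With respect to $|\cdot|$, the series converges at $1/x$, and $y=x\eta(1/x)$.
\item We have $[\QQ(\zeta):\QQ]\geq2^{k-1}$.
\item The polynomial $W$ is irreducible and monic in $Y$, it satisfies $W(x+t,y(t))=0$ and $h(W)\ll H(f)$, and its degree $r$ in $Y$ is its total degree. Moreover,
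\[[\QQ(\zeta):\QQ]/D\leq r\leq q.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $q$-th root of unity $\zeta$, apply Lemma~\ref{lem:eisenstein} to
\[Q(u,w)=u^q\Big(g\big((\zeta+w)/u\big)-g(1/u)\Big),\]
for which $\delta=q\zeta^{q-1}$. This gives a unique series $\eta_\zeta$ with constant term $\zeta$ satisfying (1), and hence a formal factorization
\[g(Y)-g(X)=\prod_{\zeta^q=1}\big(Y-X\eta_\zeta(1/X)\big).\]
The field $\QQ(f,\zeta)$ has degree $O(1)$, so $\log A_v\ll H(f)$ at each individual place. Since $\log|x|\geq\epsilon CH(f)$, all of these series converge absolutely at $1/x$. Evaluating the factorization at $(x,y)$, we obtain (2) for some $\eta=\eta_\zeta$.

Suppose that $\zeta^{d^{k-1}}=1$. The series constructed in the same way from $f^{k-1}$ and $\zeta$ also solves the equation for $g$, and so it equals $\eta$. Then $f^{k-1}(x)=f^{k-1}(y)$, which is false. The order of $\zeta$ thus divides $d^k$ but not $d^{k-1}$. It is therefore divisible by the $k$-th power of a prime, which gives (3).

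Let $K=\QQ(f,x,y)$, and let $W$ be the minimal polynomial of $X\eta(1/X)$ over $K(X)$. This is a factor of $g(Y)-g(X)$ in $K[X,Y]$, monic in $Y$, and so $h(W)\ll H(f)$ by Gelfond's inequality. Its leading homogeneous part divides $Y^q-X^q$, so its total degree is its degree $r$ in $Y$. That part also vanishes at $(1,\zeta)$, so
\[r\geq[K(\zeta):K]\geq[\QQ(\zeta):\QQ]/D.\]
By (2) we have $W(x,y)=0$. If $W$ were reducible over $\Qbar$, its factors would be conjugate over $K$, and all of them would vanish at the $K$-rational point $(x,y)$. This is impossible, since $y$ is a simple root of $g(Y)-g(x)$. The same fact shows that $W(x+t,Y)$ has a root in $y+t\Qbar[[t]]$, and that this root is $y(t)$.
\end{proof}

By (4), the substitution $G\mapsto G(x+t,y(t))$ embeds $\Qbar[X,Y]/(W)$ in $\Qbar[[t]]$. We write $\ord(G)$ for the order of the resulting series. In particular, $\ord(G)$ is finite if $G\neq0$ and $\deg_YG<r$.

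\begin{lemma}\label{lem:zero}
In the situation of Lemma~\ref{lem:branch}, let $G\in\Qbar[X,Y]$ satisfy $\deg_YG\leq q^6$ and $W\nmid G$. Then
\[\ord(G)\,h(x)\ll h(G)+\deg G+H(f).\]
\end{lemma}

\begin{proof}
The resultant of $W$ and $G$ with respect to $Y$ is a non-zero polynomial in $X$. It is a determinant of size $O(1)$, so its degree and its height are both $O(h(G)+\deg G+H(f))$. It is also the product of the values of $G$ at the roots of $W$ in the field of Puiseux series in $t=X-x$. These roots have non-negative order, since $W$ is monic, and one of them is $y(t)$. So $x$ is a root of the resultant with multiplicity at least $\ord(G)$. The lemma follows, as the heights of the roots of a non-zero polynomial $P$ sum to at most $h(P)+\deg(P)\log2$.
\end{proof}

We come now to the central step.

\begin{lemma}\label{lem:main}
There are only finitely many high collisions.
\end{lemma}

\begin{proof}
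Suppose that there are infinitely many. Then infinitely many share the same root of unity $\zeta$ in Lemma~\ref{lem:branch}, and by Northcott's theorem $h(x)$ is unbounded among these. Choose two of them, $(f_1,x_1,y_1)$ and $(f_2,x_2,y_2)$, with $h(x_2)\geq Ch(x_1)$. We attach the subscript $i$ to all objects belonging to the $i$-th triple, and write $h_i=h(x_i)$ and $H_i=H(f_i)$. Set
\[R=qh_2,\qquad L_1=\lceil R/h_1\rceil,\qquad L_2=q.\]
Then $L_i\geq q$, and
\begin{equation}\label{eq:sizes}
R\leq L_1h_1\leq2R,\qquad L_2h_2=R,\qquad L_1H_1+L_2H_2+h_1\ll R/C.
\end{equation}

\emph{The auxiliary polynomial.} Let $E=\QQ(f_1,f_2)$. We look for a non-zero polynomial $F\in E[X_1,Y_1,X_2,Y_2]$ with
\[\deg_{X_i}F<L_i,\qquad\deg_{Y_i}F<r_i.\]
Its total degree in $(X_i,Y_i)$ is less than $2L_i$, and so
\[\Phi(u_1,u_2)=u_1^{2L_1}u_2^{2L_2}F\left(\frac1{u_1},\frac{\eta_1(u_1)}{u_1},\frac1{u_2},\frac{\eta_2(u_2)}{u_2}\right)=\sum\Phi_{j_1j_2}u_1^{j_1}u_2^{j_2}\]
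is a power series over $E(\zeta)$. We require that
\begin{equation}\label{eq:vanish}
\Phi_{j_1j_2}=0\qquad\text{whenever }j_1<\tau L_1\text{ and }j_2<\tau L_2.
\end{equation}
Let $\phi=[\QQ(\zeta):\QQ]$. Multiplying by $1,\zeta,\dots,\zeta^{\phi-1}$ and taking traces to $E$, we turn \eqref{eq:vanish} into $\phi\tau^2L_1L_2$ linear equations over $E$. By Lemma~\ref{lem:branch} and the choice of $k$, the number of unknowns is
\[r_1r_2L_1L_2\geq\frac{\phi^2}{D^2}L_1L_2\geq2\phi\tau^2L_1L_2.\]
It is here that we use the common root of unity: $\phi$ enters the number of unknowns twice, but the number of equations only once.

For $b<q$, the coefficient of $u^j$ in $\eta_i(u)^b$ has absolute value at most $A_{i,v}^j$ at a finite place $v$, and at most
\begin{equation}\label{eq:powers}
2^q(2A_{i,v})^j
\end{equation}
at any place. So the tuple of all coefficients of our linear system has height $O(L_1H_1+L_2H_2)$. We use Siegel's lemma in the form due to Bombieri and Vaaler \cite[\S2.9]{bg}: a homogeneous system over $E$ with $M$ unknowns, at most $M/2$ equations, and coefficient tuple of height $h_0$, has a non-zero solution of projective height at most $h_0+\log M+\log|\operatorname{disc}E|$. The field $E$ has degree at most $D^2$ and a primitive element of height $O(H_1+H_2)$, so $\log|\operatorname{disc}E|\ll H_1+H_2$. (This is why we have not adjoined the $x_i$ to $E$.) Scaling one coefficient to be $1$, we obtain $F$ satisfying \eqref{eq:vanish} with
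\begin{equation}\label{eq:hF}
h(F)\ll R/C.
\end{equation}

\emph{The order of vanishing.} Let $G(X_1,Y_1)=F(X_1,Y_1,x_2,y_2)$. Viewed as a polynomial in $X_1$ and $Y_1$, the polynomial $F$ has some non-zero coefficient in $E[X_2,Y_2]$. If this coefficient vanished at $(x_2,y_2)$, Lemma~\ref{lem:zero} would give $h_2\ll R/C=qh_2/C$, which is false for large $C$. Thus $G\neq0$, and its order $j=\ord(G)$ at the first collision is finite.

We cannot usefully apply Lemma~\ref{lem:zero} to $G$ itself, whose height is large, and so we pass to a Wronskian. Viewed as a polynomial in $X_2$ and $Y_2$, the polynomial $F$ has at most $q^2$ coefficients in $E[X_1,Y_1]$. Choose among them a basis $G_1,\dots,G_b$ of their span over $\Qbar$, and set
\[\Omega=\det\big(\partial^{\mu-1}G_\nu\big)_{1\leq\mu,\nu\leq b},\qquad\text{where}\quad\partial=g_1'(Y_1)\frac{\partial}{\partial X_1}+g_1'(X_1)\frac{\partial}{\partial Y_1}.\]
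Under the substitution $(X_1,Y_1)=(x_1+t,y_1(t))$, the operator $\partial$ becomes $g_1'(y_1(t))\,d/dt$, and the $G_\nu$ remain linearly independent. Their Wronskian is therefore non-zero, that is, $W_1\nmid\Omega$. Since $G$ is a non-zero linear combination of the $G_\nu$, a column operation shows that $\ord(\Omega)\geq j-b+1$.

On the other hand, $\deg_{Y_1}\Omega\leq q^6$, while \eqref{eq:sizes} and \eqref{eq:hF} give $\deg\Omega+h(\Omega)\ll R/C$. From Lemma~\ref{lem:zero}, and from $bh_1\ll R/C$, we conclude that
\begin{equation}\label{eq:j}
jh_1\ll R/C.
\end{equation}

\emph{The product formula.} Let $K$ be the field generated by both triples, so that $[K:\QQ]\leq D^2$. Let $\xi\in K^\times$ be the coefficient of $t^j$ in
\[\Psi(t)=F(x_1+t,y_1(t),x_2,y_2).\]
For each place $v$ of $K$, set
\[M_v=\sum_{i=1}^2 2L_i\log\max\{1,|x_i|_v,|y_i|_v\}.\]
By \eqref{eq:xy} and \eqref{eq:sizes},
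\begin{equation}\label{eq:M}
\sum_vn_vM_v\leq6L_1h_1+6L_2h_2\leq18R.
\end{equation}

Recall that $y_1(t)-y_1$ is bounded by $A'_1$. Both $t$ and $y_1(t)-y_1$ have Gauss norm at most $1$ at radius $1/A'_{1,v}$ if $v$ is finite, and absolute value at most $1$ on the disk of radius $1/(2A'_{1,v})$ if $v$ is archimedean. Cauchy's inequality gives
\begin{equation}\label{eq:trivial}
\log|\xi|_v\leq M_v+\log\|F\|_v+j\log A'_{1,v}+e_v,
\end{equation}
where $e_v=0$ at the finite places and $0\leq e_v\ll L_1+j$ at the others. The last three terms are non-negative. By \eqref{eq:sizes}, \eqref{eq:hF} and \eqref{eq:j}, their weighted sum over all places is $O(R/C)$.

At the place $v_0$ induced by $|\cdot|$ we can do much better. Write $\alpha_i$ for the member of the family $A_i$ at the place induced by $|\cdot|$, and set $\theta_i=4\alpha_i/|x_i|$. Then
\[\log\theta_i\leq-\epsilon h_i+O(H_i),\]
and in particular $\theta_i\leq1/2$. For $t$ in the completion of $\Qbar$ with $|t|\leq1$, we have $|x_1|/2\leq|x_1+t|\leq2|x_1|$. The function $(x_1+t)\eta_1(1/(x_1+t))$ is analytic on this disk, takes the value $y_1$ at $0$, and solves $g_1(Y)=g_1(x_1+t)$. Its Taylor series is therefore $y_1(t)$, and so
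\[\Psi(t)=(x_1+t)^{2L_1}x_2^{2L_2}\,\Phi\left(\frac1{x_1+t},\frac1{x_2}\right).\]
The polynomial $F$ has at most $q^3L_1$ terms, so \eqref{eq:powers} gives
\[|\Phi_{j_1j_2}|\leq4^qq^3L_1\|F\|_{v_0}(2\alpha_1)^{j_1}(2\alpha_2)^{j_2}.\]
Using \eqref{eq:vanish} and summing geometric series, we obtain
\[\left|\Phi\left(\frac1{x_1+t},\frac1{x_2}\right)\right|\leq4^{q+1}q^3L_1\|F\|_{v_0}\big(\theta_1^{\tau L_1}+\theta_2^{\tau L_2}\big)\]
for $|t|\leq1$. Cauchy's inequality on the unit disk, together with \eqref{eq:sizes} and \eqref{eq:hF}, now yields
\begin{equation}\label{eq:small}
\log|\xi|_{v_0}\leq M_{v_0}-\tau\epsilon R+O(R/C).
\end{equation}

We have $n_{v_0}\geq D^{-2}$ and $\tau\epsilon\geq20D^2$. Using \eqref{eq:small} at $v_0$, and \eqref{eq:trivial} at the other places, we deduce from \eqref{eq:M} that
\[0=\sum_vn_v\log|\xi|_v\leq18R-20R+O(R/C).\]
This is a contradiction when $C$ is a large enough power of $q$.
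\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:collision}]
Fix an extension $|\cdot|$ to $\Qbar$ of the absolute value at $p$, and let $k$ and $C$ be the constants of the previous section for $D$ and $\epsilon/2$. Both $k$ and $\log C$ are at most a multiple of $\log(2D/\epsilon)$, with a factor depending only on $d$.

Let $(f,x,y)$ be a triple as in the theorem, first meeting at time $n$. After a Galois conjugation, we may suppose that $v$ is induced by $|\cdot|$. If $c$ is large then $n\geq k$, and we set $x'=f^{n-k}(x)$ and $y'=f^{n-k}(y)$. Since $\hhat_f(x)\geq\lhat_{f,v}(x)/D$, condition (2) gives
\[\hhat_f(x')\geq\frac{\epsilon d^{n-k}}{D}H(f)\qquad\text{and}\qquad\lhat_{f,v}(x')\geq\epsilon\hhat_f(x').\]
By \eqref{eq:global} and \eqref{eq:local}, we also have
\[|h(x')-\hhat_f(x')|\leq\gamma_1H(f),\qquad\log^+|x'|\geq\epsilon\hhat_f(x')-\gamma_7DH(f).\]
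It follows that $h(x')\geq CH(f)$ and $\log|x'|\geq\frac\epsilon2h(x')$ as soon as
\[d^{n-k}\geq\gamma_8CD^2/\epsilon^2.\]
Condition (1) ensures this if $c=c(d)$ is large enough.

So $(f,x',y')$ is a high collision, and by Lemma~\ref{lem:main} there are finitely many possibilities for it. As $\hhat_f(x)=\hhat_f(y)\leq\hhat_f(x')$, Northcott's theorem leaves finitely many possibilities for $(f,x,y)$.
\end{proof}

We will use Theorem~\ref{th:collision} in the following form.

\begin{lemma}\label{lem:integral}
There is an integer $n_1=n_1(d,D,s)$ with the following property. If $\#S\leq s$, then there are only finitely many $S$-integral triples $(f,x,y)$ of degree at most $D$, with $f$ monic and centred of degree $d$, such that $x$ has infinite orbit and the least $n$ with $f^n(x)=f^n(y)$ exists and exceeds $n_1$.
\end{lemma}

\begin{proof}
Only the places above $S\cup\{\infty\}$ contribute to $\hhat_f(x)$, and their weights $n_v$ sum to at most $s+1$. So one of them satisfies $\lhat_{f,v}(x)\geq\hhat_f(x)/(s+1)$. By Lemma~\ref{lem:lang}, condition (2) of Theorem~\ref{th:collision} holds at this place with
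\[\epsilon=\frac{\kappa}{(1+\kappa)(s+1)}.\]
Now apply that theorem to each $p\in S\cup\{\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Add to $S$ the primes dividing $d$. After multiplying $D$ by a constant depending on $d$, we may represent each class by a monic, centred polynomial $f$ whose coefficients and critical points lie in one field of degree at most $D$. At a finite place not above $S$, a monic integral model can be centred by an integral translation, and the monic centred model is unique up to scaling by a root of unity. So the coefficients of $f$ are $S$-integral, and hence so are the roots of the monic polynomial $f'/d$.

Consider a relation $f^m(c_i)=f^n(c_j)$. If one of the two orbits is finite then both are, and by Lemma~\ref{lem:lang} each has at most $n_0$ elements. Each of $c_i$ and $c_j$ then satisfies a relation $f^a(c)=f^b(c)$ with $a<b\leq n_0$. These allow us to reduce $m$ and $n$ below $n_0$, so the given relation follows from relations of length at most $n_0$.

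Suppose instead that both orbits are infinite. The critical points have height at most $\gamma_9H(f)$, so Lemma~\ref{lem:lang} and \eqref{eq:global} show that $\hhat_f(c_i)$ and $\hhat_f(c_j)$ both lie between $\kappa H(f)$ and $\gamma_{10}H(f)$. The equation
\[d^m\hhat_f(c_i)=d^n\hhat_f(c_j)\]
then determines $e=m-n$, and shows that $d^{|e|}\leq\gamma_{10}/\kappa$. By symmetry we may assume that $e\geq0$. Every relation between these two orbits has the form $f^n(x)=f^n(y)$, with $x=f^e(c_i)$ and $y=c_j$, and so follows from the one with least $n$. By Lemma~\ref{lem:integral}, this least $n$ is at most $n_1$ unless $f$ lies in a finite set. We may therefore take
\[N=\max\big\{n_0,\ n_1+\lceil\log_d(\gamma_{10}/\kappa)\rceil\big\}.\qedhere\]
\end{proof}

The proof also shows that $\ell(f)$ is finite for each exceptional $f$, so that $\ell$ is bounded on all of $\cP_d(D,S)$. Corollary~\ref{cor:spec} follows. Indeed, if a point of $X$ over $\cP_d(D,S)$ satisfies a relation which does not hold identically on $X$, then one of the relations of bounded length from which it follows also fails to hold identically. There are finitely many relations of bounded length, and each one that does not hold identically defines a proper closed subset of $X$.

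\begin{proof}[Proof of Corollary~\ref{cor:img}]
By Theorem~\ref{th:main}, it suffices to consider polynomials with one fixed portrait. They lie in the closed subset of $\cP_d^{\mathrm{cm}}(\CC)$ on which all relations of that portrait hold, and we may restrict attention to one of its finitely many irreducible components, say $Z$. Let $U_n\subseteq Z$ be the Zariski open set on which no further relation of length at most $n$ holds. It contains every polynomial in $Z$ with the given portrait, and it is connected.

Over $U_n$, the critical values of $f^n$ move continuously and their number is constant. The monodromy action on the first $n$ levels of the preimage tree is therefore locally constant up to conjugacy, and hence constant. So the groups of any two of our polynomials in $Z$ are conjugate at every finite level. They are closed subgroups of a profinite group, and by compactness they are conjugate.
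\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cancel}]
After adding the primes dividing $d$ to $S$, we may translate so that $f$ is centred. If $x$ has finite orbit then so does $y$, and by Lemma~\ref{lem:lang} both $f^{n_0}(x)$ and $f^{n_0}(y)$ are periodic. They are equal, because $f$ is injective on its periodic points. If $x$ has infinite orbit, we apply Lemma~\ref{lem:integral}, and take $N'$ large enough to cover the finitely many exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Enlarge $S$ and $D$ to account for the coefficients of $f$, $a$ and $b$. By the specialization theorem of Call and Silverman \cite[Theorem~4.1]{cs},
\[\frac{\hhat_{f_t}(a(t))}{h(t)}\to\hhat_f(a)>0\qquad\text{and}\qquad\frac{\hhat_{f_t}(b(t))}{h(t)}\to\hhat_f(b)>0\]
as $h(t)\to\infty$. So, apart from finitely many $t$ of degree at most $D$, an equality $f_t^m(a(t))=f_t^n(b(t))$ forces $|m-n|$ to be bounded. By Corollary~\ref{cor:cancel}, we may then lower $m$ and $n$ together until $\min\{m,n\}\leq N'$. Thus $t$ is a root of one of finitely many non-zero polynomials.
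\end{proof}

\section{Computations and examples}

Our argument does not locate the exceptions in Theorem~\ref{th:main}, but in small cases they can be found directly. We do this for
\[f(z)=z^3+Az+B,\qquad A,B\in\ZZ.\]
Conjugating by $z\mapsto-z$, we may assume that $B\geq0$. If $A=0$, the double critical point is fixed when $B=0$ and escapes otherwise. So let $A\neq0$, and write the critical points as $\pm\alpha$, where $\alpha^2=-A/3$. We claim that $f$ has a non-trivial critical relation in exactly the following cases, where $\alpha$ is a positive integer in the first four rows.
\[
\begin{array}{l|l}
(A,B)&\text{relation}\\\hline
(-3\alpha^2,\ 2\alpha^3+\alpha)&f(\alpha)=\alpha\\
(-3\alpha^2,\ 2\alpha^3-\alpha)&f(\alpha)=-\alpha\\
(-3\alpha^2,\ 2\alpha^3+2\alpha)&f^2(\alpha)=f(-\alpha)\\
(-3\alpha^2,\ 2\alpha^3-2\alpha)&f^2(\alpha)=f(\alpha)\\
(3,0)&f^2(\pm i)=f(\mp i)\\
(-3,2)&f^3(1)=f(-1)
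\end{array}
\]

We first show that $f^n(\alpha)\neq f^n(-\alpha)$ for all $n$. If $3\nmid A$, then $|\alpha|_3>1$, and $f^n(\alpha)/f^n(-\alpha)$ reduces to $-1$ at any place above $3$. If $3\mid A$, set $a=\alpha^2\in\ZZ$. Then $f^n(\pm\alpha)=u_n\pm r_n\alpha$ for integers $u_n$ and $r_n$, where
\[r_1=-2a,\qquad r_{n+1}=r_n\big(3u_n^2+a(r_n^2-3)\big).\]
At the step before a first collision, we would have $3u^2=-a(r^2-3)$ with $r$ a non-zero multiple of $2a$. This forces $a<0$ and $3\mid r$. Writing $r=3r'$, we get $u^2=|a|(3r'^2-1)$. Every prime dividing $a$ divides $3r'$, so the two factors are coprime. Hence $3r'^2-1$ is a square, which is impossible modulo $3$.

Suppose now that $\alpha\notin\QQ$. The two critical points are Galois conjugate, and so have the same canonical height. A relation with $m\neq n$ then makes $f$ post-critically finite. Ingram \cite{ingram} shows that the only such pairs $(A,B)$ with integer entries are $(0,0)$ and $(\pm3,0)$, and among these only $(3,0)$ has $\alpha\notin\QQ$.

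It remains to treat the case where $\alpha$ is a positive integer. With $w=f(\alpha)=B-2\alpha^3$, we have
\[f(z)=w+(z-\alpha)^2(z+2\alpha)=f(-\alpha)+(z+\alpha)^2(z-2\alpha).\]
The values $w=\pm\alpha,\pm2\alpha$ give the first four rows. The pair $(\alpha,B)=(1,0)$ is the Chebyshev polynomial, which belongs to the fourth row and fixes both of its critical values. In every other case, $f(-\alpha)>2\alpha$ and $f(z)>z$ for $z\geq2\alpha$. The orbit of $-\alpha$ is then infinite, each $f^n(-\alpha)$ with $n\geq2$ has only one real preimage, and the preimages of $f(-\alpha)$ are $-\alpha$ and $2\alpha$. So there is a non-trivial relation only if the orbit of $\alpha$ is finite, or contains $-\alpha$ or $2\alpha$.

Assume that this happens, and that $w\neq\pm\alpha,\pm2\alpha$. If $|w|>2\alpha$, the orbit of $w$ moves monotonically away from the interval $[-2\alpha,2\alpha]$. We must therefore have $|w|<2\alpha$, and likewise $f(w)\leq2\alpha$. Set $\mu=|w-\alpha|\geq1$ and $\nu=w+2\alpha\geq1$, so that $3\alpha\leq\mu+\nu$. Then
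\[\nu(1+\mu^2)=f(w)+2\alpha\leq4\alpha\leq\tfrac43(\mu+\nu),\]
and so $\nu(3\mu^2-1)\leq4\mu$. It follows that $\mu=1$ and $\nu\leq2$, whence $\alpha=1$ and $w=0$. This is the last row, in which $1\mapsto0\mapsto2\mapsto4=f(-1)$.

In this family, then, $\ell(f)\leq2$ with the single exception of the class of $z^3-3z+2$, for which $\ell(f)=3$.

\begin{thebibliography}{99}

\bibitem{amz} F.~Amoroso, D.~Masser and U.~Zannier, Bounded height in pencils of finitely generated subgroups, \emph{Duke Math. J.} \textbf{166} (2017).

\bibitem{bd} M.~Baker and L.~DeMarco, Special curves and postcritically finite polynomials, \emph{Forum Math. Pi} \textbf{1} (2013).

\bibitem{bms} J.~P.~Bell, Y.~Matsuzawa and M.~Satriano, On dynamical cancellation, \emph{Int. Math. Res. Not.} (2023), no.~8, 7099--7139.

\bibitem{benedetto} R.~L.~Benedetto, Preperiodic points of polynomials over global fields, \emph{J. Reine Angew. Math.} \textbf{608} (2007), 123--153.

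\bibitem{bgkt} R.~L.~Benedetto, D.~Ghioca, P.~Kurlberg and T.~J.~Tucker, A case of the dynamical Mordell--Lang conjecture, \emph{Math. Ann.} \textbf{352} (2012).

\bibitem{bijl} R.~L.~Benedetto, P.~Ingram, R.~Jones and A.~Levy, Attracting cycles in $p$-adic dynamics and height bounds for postcritically finite maps, \emph{Duke Math. J.} \textbf{163} (2014).

\bibitem{bombieri} E.~Bombieri, On the Thue--Siegel--Dyson theorem, \emph{Acta Math.} \textbf{148} (1982).

\bibitem{bg} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{cs} G.~S.~Call and J.~H.~Silverman, Canonical heights on varieties with morphisms, \emph{Compositio Math.} \textbf{89} (1993), 163--205.

\bibitem{dgknty} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D.~Nguyen, T.~J.~Tucker and H.~Ye, Bounded height in families of dynamical systems, \emph{Int. Math. Res. Not.} (2019); arXiv:1703.05365.

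\bibitem{ingram:lower} P.~Ingram, Lower bounds on the canonical height associated to the morphism $\phi(z)=z^d+c$, \emph{Monatsh. Math.} \textbf{157} (2009), 69--89.

\bibitem{ingram} P.~Ingram, A finiteness result for post-critically finite polynomials, \emph{Int. Math. Res. Not.} (2012), no.~3, 524--543.

\bibitem{ingram:crit} P.~Ingram, The critical height is a moduli height, \emph{Duke Math. J.} \textbf{167} (2018).

\bibitem{jx} Z.~Ji and J.~Xie, Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation, arXiv:2607.12561.

\bibitem{looper} N.~R.~Looper, A lower bound on the canonical height for polynomials, \emph{Math. Ann.} \textbf{373} (2019); arXiv:1709.08121.

\bibitem{pink} R.~Pink, Profinite iterated monodromy groups arising from quadratic morphisms with infinite postcritical orbits, preprint, 2013.

\bibitem{vojta} P.~Vojta, Roth's theorem with moving targets, \emph{Amer. J. Math.} \textbf{118} (1996).

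\bibitem{zhang} R.~Zhang, Dynamical uniform boundedness for unicritical polynomials, arXiv:2609.13431.

\end{thebibliography}

\end{document}
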